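\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\gpf}{\mathcal{Z}}
\DeclareMathOperator{\Tr}{Tr}

\title{Charged rotating AdS black holes to all orders\\ from fluid mechanics and anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At leading order in the temperature, the thermodynamics of a large rotating black hole in AdS$_{d+1}$ is that of a conformal fluid on $S^{d-1}$. We determine the form of the partition function to all orders in the derivative expansion, for arbitrary angular velocities and chemical potentials, allowing for parity violation and 't~Hooft anomalies. In even $d$ it obeys a sum rule: the sum of $T\ln\gpf$ over exchanges of the thermal circle with the planes of rotation is given by the thermal anomaly polynomial, supplemented by an Euler class whose coefficient is the Weyl anomaly. This extends a recent sum rule for neutral, CP invariant theories, and derives its inhomogeneous term in every even dimension. Locality implies no further relation. The equal-charge rotating black holes of $AdS_5\times S^5$ obey the sum rule exactly, at any radius. The same formula fixes the action of supersymmetric black holes, and in $d=4$ it fixes the equation of state to third order about the supersymmetric chemical potential.
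\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper we study the partition function
\begin{equation}\label{trace:eq}
 \gpf=\Tr\exp\Big(-b_0H+\sum_{a=1}^n b_aL_a+\nu\cdot R\Big),\qquad
 b_0=\frac1T,\quad b_a=\frac{\Omega_a}{T},\quad \nu=\frac{\zeta}{T},
\end{equation}
of a conformal field theory on $S^{d-1}$, and so of the large black holes in AdS$_{d+1}$ that are dual to its thermal states. Here $d\geq3$ and $n=[d/2]$. The $L_a$ are the commuting angular momenta, $R$ stands for the commuting internal charges, and the energy $H$ is measured from that of the vacuum.

Bhattacharyya, Lahiri, Loganayagam and Minwalla \cite{BLLM} identified large rotating black holes with rigidly rotating fluids, and deduced that at high temperature
\begin{equation}\label{bllm:eq}
 \ln\gpf\simeq\frac{V_d\,T^{d-1}h(\nu)}{\prod_a(1-\Omega_a^2)}\,,
\end{equation}
where $V_d=\operatorname{Vol}(S^{d-1})$ and $T^dh(\nu)$ is the pressure in flat space. They also found that some charged black holes in AdS$_5$ deviate from \eqref{bllm:eq} at relative order $1/T$, which their equations could not explain, and that supersymmetric black holes lie outside the range of their approximation.

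Our result replaces \eqref{bllm:eq} by a formula that holds to all orders in $1/T$. Let $E_r$ be the $r$th elementary symmetric polynomial in the $n+1$ variables $b_0^2,\ldots,b_n^2$, and let $\Pf=b_0b_1\cdots b_n$. Then
\begin{equation}\label{final:eq}
 \boxed{\;\ln\gpf=\frac{\displaystyle b_0^{\,2n+1-d}\sum_{0\le k<d/2}b_0^{2k}f_k\;+\;b_1\cdots b_n\,\CA}{\prod_{a=1}^n(b_0^2-b_a^2)}\;}
\end{equation}
The $f_k$ are formal power series whose coefficients are theory dependent functions of $\nu$. They are series in $E_1,\ldots,E_{n+1}$ when $d$ is odd, and in $E_1,\ldots,E_n,\Pf$ when $d$ is even. The constant term of $f_0$ is $V_dh(\nu)$. The quantity $\CA$ vanishes for odd $d$. For even $d$ it is the polynomial
\begin{equation}\label{A:eq}
 \CA=\CP_T(\nu,E_r)+2\an\,\Pf\,.
\end{equation}
Here $\an$ is the coefficient of the Euler density in the Weyl anomaly. $\CP_T$ is the thermal anomaly polynomial of \cite{JLY2}, with the field strength replaced by $\nu$ and the Pontryagin classes by the $E_r$. Its part of degree $n+1$ is the 't~Hooft anomaly polynomial.

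In even dimensions all the unknown functions can be eliminated from \eqref{final:eq}, leaving the sum rule
\begin{equation}\label{sumrule:eq}
 \sum_{i=0}^n\frac{1}{b_i}\,\ln\gpf\Big|_{b_0\leftrightarrow b_i}
 =(-1)^n\left[\frac{\CP_T(\nu,E_r)}{b_0b_1\cdots b_n}+2\an\right].
\end{equation}
Thus $\an$ and all perturbative 't~Hooft anomalies can be read off from the asymptotic spectrum of the theory. We also show that \eqref{final:eq} is complete: every term in every $f_k$ is produced by some local term in the fluid action.

Our one dynamical assumption is the usual one of equilibrium fluid mechanics, that the partition function on a slowly varying background has a local derivative expansion \cite{Banerjee,Jensen}. All general statements below are made order by order in this expansion.

Much has been learnt about corrections to \eqref{bllm:eq} since it was written down. The deviation at order $1/T$ is now understood as anomaly induced transport \cite{Erdmenger,Banerjee08,SonSurowka}. Loganayagam \cite{Loga} gave the leading anomalous term on the sphere in all even dimensions, which is the value of $\CP_T$ at $b=0$ in \eqref{final:eq}. The local functional that reproduces 't~Hooft anomalies on a general stationary background was constructed by Jensen, Loganayagam and Yarom \cite{JLY1,JLY2}. For neutral fluids, the two derivative corrections were computed in \cite{BLOS}, and the poles at $\Omega_a^2=1$ were shown to be simple at every order in \cite{Anand}.

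The closest work to ours is that of Advant et al.\ \cite{AdvantA,AdvantAll}. For neutral theories, assumed CP invariant when $d=6,10,\ldots$, they established the polynomial structure of the expansion and discovered the sum rule \eqref{sumrule:eq} with $\CP_T=0$. They derived its homogeneous part in all even dimensions. In \cite{AdvantAll} the term proportional to $\an$ is obtained from an expression that is conjectured for general $d$ and checked up to $d=20$; an argument for a special case of the relation is sketched in \cite{AdvantA}. These papers leave open the extensions to conserved charges, to CP violation and to superconformal indices. We supply all three, and we derive the term proportional to $\an$ in every even dimension.

The step that makes this possible is to describe the metric by its conformal connection, which is flat on $S^1\times S^{d-1}$. The variables $b_i$ then appear on the same footing as $\nu$, as the holonomy of a flat connection. The Weyl, gravitational and flavour anomalies are all cancelled by one Chern-Simons action, and this action can be evaluated exactly.

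Formula \eqref{final:eq} has consequences that \eqref{bllm:eq} cannot reach. In even $d$ every unknown term carries a factor of $b_0$. A superconformal index is independent of $b_0$, so its expansion terminates and is given by $\CA$. This derives, to all orders, the Cardy formula proposed in \cite{Nahmgoong,Ohmori}, which was obtained for $d=4$ by supersymmetric methods in \cite{CK}. Conversely, supersymmetry constrains the ordinary fluid. We find that in $d=4$ it determines $h(\nu)$ and its first three derivatives at an imaginary value of $\nu$.

The paper is arranged as follows. In \S\ref{sec:fluid} we set up equilibrium fluid mechanics in the presence of anomalies. In \S\ref{sec:spheres} we evaluate it on the rotating sphere and obtain \eqref{final:eq} and \eqref{sumrule:eq}. We compare with black holes in \S\ref{sec:bh}, turn to supersymmetric black holes in \S\ref{sec:susy}, and conclude in \S\ref{sec:disc}. Appendix \ref{app:free} checks the sum rule for free Weyl fermions in all even dimensions.

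\section{Fluid mechanics in equilibrium}\label{sec:fluid}

\subsection{Backgrounds}\label{sec:back}

Consider a Euclidean manifold $M$ with a metric $g$ and a background gauge field $A$, both invariant under a Killing vector $\xi$ whose orbits close with period one. The local temperature is $1/|\xi|$, and the holonomy of $A$ around an orbit is $\e^\nu$. We define
\begin{equation}
 \hat g=\frac{g}{\xi^2}\,,\qquad \vartheta=\frac{\xi_\mu\dr x^\mu}{\xi^2}\,.
\end{equation}
Both are Weyl invariant. We call $\hat g$ the metric in the unit frame, as $\xi$ has unit length in it.

We assume that the fluid has a single equilibrium state, with unbroken symmetries, in which static correlations decay over a distance of order $1/T$. The logarithm of the path integral is then a sum of local terms on the space of orbits $\Sigma$, ordered by the number of derivatives \cite{Banerjee,Jensen}. For a classical theory of gravity this amounts to following the branch of black holes that is connected to a black brane with no static zero modes.

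The trace \eqref{trace:eq} corresponds to a flat gauge field on $M=S^1\times S^{d-1}$. We write the sphere as $\sum_a|z_a|^2+w^2=1$ with $z_a=|z_a|\e^{i\phi_a}$, where $w$ is present only for odd $d$. For imaginary $b_a=i\theta_a$ the metric is
\begin{equation}\label{metric:eq}
 \dr s^2=b_0^2\,\dr\tau^2+\sum_a|\dr z_a+i\theta_az_a\dr\tau|^2+\dr w^2,\qquad \xi=\p_\tau,\qquad\tau\sim\tau+1\,.
\end{equation}
With the abbreviation $c_i=b_i^2$,
\begin{equation}\label{xi:eq}
 \xi^2=\sum_a(c_0-c_a)|z_a|^2+c_0w^2 .
\end{equation}
Each order of the expansion will be a rational function of the $b_i$, so the continuation to real $\Omega_a$ is immediate. Throughout, $i,j,l$ run from $0$ to $n$, and $a$ runs from $1$ to $n$.

\subsection{The conformal connection}\label{sec:conn}

For $d\geq3$ a metric defines an $SO(d+1,1)$ connection $\CC$, known as the tractor connection. It acts on triples $(v_+,v_\nu,v_-)$, of norm $2v_+v_-+v_\nu v^\nu$, by
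\begin{equation}\label{tractor:eq}
 D_\mu(v_+,v_\nu,v_-)=\big(\p_\mu v_+-v_\mu,\;\nabla_\mu v_\nu+g_{\mu\nu}v_-+P_{\mu\nu}v_+,\;\p_\mu v_--P_{\mu\nu}v^\nu\big),
\end{equation}
where $P_{\mu\nu}$ is the Schouten tensor. We will use three of its standard properties \cite{BEG}.
\begin{enumerate}
\item It differs from the spin connection by a tensor.
\item A Weyl transformation $g\to\e^{2\sigma}g$ acts on it as a gauge transformation that is local in $\sigma$. For constant $\sigma$ this is the dilatation $v_\pm\to\e^{\pm\sigma}v_\pm$.
\item It is flat precisely when $g$ is conformally flat. In that case $M$ is locally a section of the null cone in $\R^{d+1,1}$, the covariantly constant triples are the constant vectors, and $X=(0,0,1)$ is the position vector on the cone.
\end{enumerate}

We collect the two connections into $\bA=(A,\CC)$, with curvature $\bF$. In a gauge in which all fields are independent of $\tau$, the matrix $\Lambda=-\xi^\mu\bA_\mu=(\nu,K)$ is a local covariant field. By \eqref{tractor:eq}, $K$ is linear in $\xi^\mu$, $\nabla_\mu\xi_\nu$ and $P_{\mu\nu}\xi^\nu$. On a conformally flat space it is the constant matrix that generates $\xi$ in $\R^{d+1,1}$.

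On the background \eqref{metric:eq}, therefore, $\bF=0$ and $\Lambda$ is constant. The eigenvalues of $K$ are $\pm b_0,\ldots,\pm b_n$, together with a zero when $d$ is odd. The $E_r$, and $\Pf$ for even $d$, are just the invariant polynomials of $K$.

\subsection{Anomalies}\label{sec:anom}

Let $d=2n$. The 't~Hooft anomalies are encoded in a polynomial in the field strength and the Pontryagin classes $p_r$. Replacing the Chern roots of the former by $\nu$, and $p_r$ by $E_r$, turns it into an invariant polynomial $\CP(\nu,E_r)$ of degree $n+1$ in $\Lambda$. Our normalisation is such that a Weyl fermion of unit charge contributes, up to a sign, the part of $\e^\nu\hat A$ of degree $n+1$; the sign convention is given in appendix \ref{app:free}. The Weyl anomaly is normalised so that the path integral $Z$ on a sphere of radius $\ell$ obeys
\begin{equation}\label{adef:eq}
 \ln Z[S^d]=(-1)^{n+1}\,4\an\ln\ell+\text{constant}.
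\end{equation}

Now take the invariant polynomial $Q=\CP+\kappa\,\Pf$, where $\kappa$ is a constant. Let $S_Q$ be the corresponding Chern-Simons action for $\bA$ on a manifold $N$ with boundary $M$, so that the exterior derivative of its integrand is $2\pi i\,Q(i\bF/2\pi)$.\footnote{The relation between the Weyl anomaly and the Euler class of the conformal group is not new; see \cite{BST,Aminov}. We need only the limited statement derived in this subsection.} We define it relative to a reference connection that reduces to the spin connection on $M$. Gauge, Lorentz and Weyl transformations of the boundary data all act on $\bA$ as gauge transformations. The variation of $S_Q$ under each of them is therefore local on $M$, and obeys the Wess-Zumino conditions. We claim that, for a suitable $\kappa$ and suitable local counterterms,
\begin{equation}\label{What:eq}
 W=\ln Z+S_Q+\text{counterterms}
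\end{equation}
is invariant under all three, as long as $g$ is conformally flat and $A$ is flat.

Consider first gauge and Lorentz transformations. Shifting a connection by a tensor changes its anomaly only by the variation of a local counterterm \cite{BZ}. By the first property above, $S_Q$ is then equivalent to the ordinary inflow action for the restriction of $Q$ to $so(d)$, that is, to $b_0=0$. The Pfaffian restricts to zero and $\CP$ restricts to the 't~Hooft anomaly polynomial. Hence $W$ can be made gauge and Lorentz invariant, for any $\kappa$.

The Weyl variation of $W$ is now a covariant solution of the Wess-Zumino conditions. When $A$ is flat it depends only on the metric. By the classification of \cite{DS,Boulanger}, it is the sum of a multiple of the Euler density, Weyl invariant densities, and the variation of a counterterm. The Weyl invariant densities vanish on conformally flat spaces, so only the Euler term needs to be cancelled.

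Its coefficient can be found by applying a constant Weyl transformation to $S^d$. This is a gauge transformation along the generator conjugate to $b_0$, and that generator commutes with the spin connection. As for any constant abelian transformation, $S_Q$ changes by $\pm\sigma$ times the integral over $M$ of the characteristic class $\p Q/\p b_0|_{b_0=0}$. The polynomial $\CP$ is even in $b_0$ and does not contribute. The Pfaffian contributes $b_1\cdots b_n$, which is the Euler class of $M$ and integrates to $2$. So $\delta S_Q=\pm2\kappa\sigma$. Comparing with \eqref{adef:eq}, the Euler term cancels when $\kappa=\pm2\an$.

The remaining sign depends on orientation conventions, and in a given dimension it is the same for all theories. We fix it in \S\S\ref{sec:kerr} from one example, with the result
\begin{equation}\label{Q:eq}
 Q=\CP+2\an\,\Pf\,.
\end{equation}
In odd dimensions there are no local anomalies, and we set $Q=0$.

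\subsection{The vacuum energy}\label{sec:vac}

A path integral on $S^1\times S^{d-1}$ generally differs from the trace \eqref{trace:eq} by a scheme dependent vacuum energy. For the invariant functional $W$ this difference is absent, as we now show.

Fix $\Omega_a$ and $\zeta$, and vary the length $1/T$ of the circle. Take $N=S^1\times B^d$, with the flat connection extended in the obvious way. The path integral is a trace, in which the Hamiltonian may be shifted by a constant. The other terms in \eqref{What:eq} are integrals of stationary densities, and so are proportional to the length. It follows that
\begin{equation}
 W=\ln\gpf-\varepsilon(\Omega,\zeta)/T
\end{equation}
for some function $\varepsilon$.

To find $\varepsilon$, replace the circle by an interval of length $\ell$. Close the two ends with fixed conformally flat caps, carrying flat gauge fields, and fill the resulting sphere with a flat connection on the ball. The caps prepare the vacuum, which is annihilated by $H$, $L_a$ and $R$. So $W=\text{constant}-\ell\varepsilon$ on this background. But for every $\ell$ the background is related to the round sphere by a diffeomorphism and by gauge and Weyl transformations, and $W$ is invariant under these. Therefore $\varepsilon=0$, and on the background \eqref{metric:eq}
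\begin{equation}\label{Wtrace:eq}
 W=\ln\gpf\,.
\end{equation}

\subsection{The derivative expansion}\label{sec:deriv}

Extend $\xi$ and $\vartheta$ into $N$, keeping $\vartheta(\xi)=1$. The connection $\hat\bA=\bA+\Lambda\vartheta$ has no component along $\xi$; let $\hat\bF$ be its curvature. It is shown in \cite{JLY1} that, on stationary backgrounds, the Chern-Simons action differs by a local boundary term from the manifestly invariant integral $2\pi i\int_NV_Q$, where
\begin{equation}\label{V:eq}
 V_Q=\frac{\vartheta}{\dr\vartheta}\wedge\Big[Q\big(i\bF/2\pi\big)-Q\big(i\hat\bF/2\pi\big)\Big].
\end{equation}
Here $\vartheta\wedge[\ldots]$ is a polynomial in $\dr\vartheta$ with no constant term, and the division removes one power. This is an identity about connections, so it applies to $\bA$.

On the backgrounds that concern us $W$ is Weyl invariant, and we may evaluate it in the unit frame. There, by the assumption of \S\S\ref{sec:back}, $W-2\pi i\int V_Q$ is an invariant local functional on $\Sigma$. Such a functional consists of integrals of scalars and of Chern-Simons terms:
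\begin{equation}\label{expansion:eq}
 W=\int_M\!\sqrt{\hat g}\;\CI\;+\;2\pi i\!\int_NV_Q\;+\;W_{\rm CS}\,.
\end{equation}
At each order $\CI$ is a polynomial in $\xi$, the curvatures, the $\epsilon$ tensor and covariant derivatives, with coefficients that are functions of $\nu$.

The term $W_{\rm CS}$ exists only when $\Sigma$ has odd dimension $2n-1$. It is the Chern-Simons action of a polynomial of degree $n$, with constant coefficients, in $\dr\vartheta$, the curvature of $\hat A$ and the curvature of $\Sigma$. The connection $\hat\CC$ differs from the spin connection of $\Sigma$ by a local tensor. We may therefore use it in place of the latter, at the cost of redefining $\CI$. Thus $W_{\rm CS}$ is specified by an invariant polynomial $q(\nu,E_r)$ of degree at most $n$ in $\Lambda$, each term being completed to degree $n$ by powers of $\dr\vartheta$. The thermal anomaly polynomial is
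\begin{equation}\label{PT:eq}
 \CP_T=\CP+q\,,
\end{equation}
with $q$ normalised as in \S\S\ref{sec:cs} below.

It was argued in \cite{JLY2} that $q$ is itself fixed by the anomalies. In our variables this replacement rule reads
\begin{equation}\label{repl:eq}
 \CP_T(\nu,E_r)=\CP\big(\nu,\;E_r-4\pi^2E_{r-1}\big),\qquad E_0=1\,.
\end{equation}
The rule is known to fail for theories with free gravitini. Equations \eqref{final:eq} and \eqref{sumrule:eq} do not depend on it, and we use it only to write out examples.

\section{Rotating fluids on spheres of arbitrary dimension}\label{sec:spheres}

We now evaluate \eqref{expansion:eq} on the background \eqref{metric:eq}. For scalars that are even under parity, the results of the next three subsections are due to \cite{AdvantAll}, and the argument that they are polynomials is the one given there. We include the derivation because we need the odd scalars as well.

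\subsection{Local scalars}\label{sec:scalars}

For a point $X\in\R^{d+1,1}$ define
\begin{equation}
 m_j=-X\cdot K^{2j}X\,.
\end{equation}
The null cone is $m_0=0$. Since $\xi=KX$ we have $\xi^2=m_1$, so the unit frame is the section $m_1=1$. The normal space of this section is spanned by $X$ and
\begin{equation}
 Y=K^2X-\tfrac12m_2X,\qquad Y^2=0,\qquad X\cdot Y=-1\,.
\end{equation}
The projector on to the tangent space is therefore $1+X\otimes Y+Y\otimes X$, which is a polynomial in $K$ and $X$. So are the vector $\xi$ and the volume form, which is the ambient $\epsilon$ tensor contracted with $X$ and $Y$.

A covariant derivative is an ambient derivative followed by projection, and so takes polynomials to polynomials. The Riemann tensor is a commutator of two such derivatives. The gauge field strength and the derivatives of $\nu$ vanish. It follows that each term in $\CI$ is a function of $\nu$ times an $SO(d+1,1)$ invariant polynomial in $K$ and $X$. Under $K\to\lambda K$, $X\to X/\lambda$, a term with $s$ derivatives scales as $\lambda^s$.

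Split such a polynomial into parts that are even and odd under reflections of $\R^{d+1,1}$. By the first fundamental theorem for the orthogonal group \cite{Weyl}, the even part is built from complete contractions, which are traces of powers of $K$ and the $m_j$. By the Cayley-Hamilton theorem it is a polynomial in $E_1,\ldots,E_{n+1}$ and $m_0,\ldots,m_{d-n}$.

If $d$ is odd, the reflection $w\to-w$ commutes with $K$. The odd part then changes sign under an isometry of the background, and integrates to zero.

If $d$ is even, let $\CI_-$ be the odd part. The product $\Pf\cdot\CI_-$ is even, so it equals a polynomial $F(E_1,\ldots,E_{n+1},m_0,\ldots,m_n)$. This polynomial vanishes when $b_n=0$. On that locus $E_{n+1}=0$, while $E_1,\ldots,E_n$ and $m_0,\ldots,m_n$ take generic values. (The $m_j$ are related to the norms of $X$ in the $n+1$ eigenplanes by a Vandermonde matrix.) Hence $F$ is divisible by $E_{n+1}=\Pf^2$, and $\CI_-$ is $\Pf$ times an even polynomial.

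In summary, we may take each term in $\CI$ to be a polynomial in $m_2,\ldots,m_{d-n}$ and in the invariants of $K$. The quantities $m_j$, $E_r$ and $\Pf$ count as $2j-2$, $2r$ and $n+1$ derivatives respectively.

\subsection{Integration over the sphere}\label{sec:int}

The measure in \eqref{expansion:eq} is $b_0|\xi|^{-d}$ times the round measure on the sphere. By \eqref{xi:eq}, $|\xi|=|Lz|$, where the linear map $L$ multiplies $z_a$ by $\sqrt{c_0-c_a}$ and $w$ by $b_0$. Introduce the new unit vector $y=Lz/|Lz|$, with components $(y_a,y_*)$. The round measures in $y$ and $z$ are related by the Jacobian $\det L\,|Lz|^{-d}$, so
\begin{equation}\label{avg:eq}
 \int_M\!\sqrt{\hat g}\;\CI=\frac{V_d\,b_0^{\,2n+1-d}}{\prod_a(c_0-c_a)}\,\langle\CI\rangle\,,
\end{equation}
where the brackets denote the uniform average over $y$. For $\CI=h(\nu)$ this is \eqref{bllm:eq}.

In the unit frame $m_j=(c_0^j-\sum_ac_a^j|z_a|^2)/\xi^2$. In the new variables this becomes
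\begin{equation}\label{mj:eq}
 m_j=\sum_a\frac{c_0^j-c_a^j}{c_0-c_a}\,|y_a|^2+c_0^{j-1}y_*^2\,.
\end{equation}
The average of any product of the $m_j$ is thus a polynomial in the $c_i$, symmetric in $c_1,\ldots,c_n$. Such a polynomial can be written in terms of $c_0$ and the $E_r$. Powers of $c_0$ beyond the $n$th can be removed using $\prod_i(c_0-c_i)=0$. We conclude that
\begin{equation}\label{fk:eq}
 V_d\langle\CI\rangle=\sum_{k=0}^nc_0^k\,f_k\,,
\end{equation}
where the $f_k$ are series in the invariants of $K$. They are unique, as one sees by applying the $n+1$ exchanges $b_0\leftrightarrow b_i$ and inverting a Vandermonde matrix. For odd $d$, equations \eqref{avg:eq} and \eqref{fk:eq} already give \eqref{final:eq}.

\subsection{A cancellation in even dimensions}\label{sec:cancel}

Let $d=2n$. We will show that $f_n=0$. The elementary identities
\begin{equation}\label{lagr:eq}
 \sum_i\frac{c_i^k}{\prod_{j\neq i}(c_i-c_j)}=\delta_{kn}\quad(0\le k\le n),\qquad
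 \sum_i\frac{c_i^{-1}}{\prod_{j\neq i}(c_i-c_j)}=\frac{(-1)^n}{\Pf^2}
\end{equation}
imply that $f_n$ is the sum of $V_d\langle\CI\rangle/\prod_a(c_0-c_a)$ over the exchanges $b_0\leftrightarrow b_i$. The invariants of $K$ are unchanged by these exchanges. It is therefore enough to show that the sum vanishes for the generating function $\CI=\exp\sum_{j=2}^ns_jm_j$.

Let $\lambda_{ij}$ and $\lambda_{ijl}$ be the first and second divided differences of the polynomial $\sum_js_jc^j$ at the points $c_i,c_j,c_l$. Both are symmetric in their indices, and
\begin{equation}
 \lambda_{ij}-\lambda_{il}=(c_j-c_l)\lambda_{ijl}\,.
\end{equation}
By \eqref{mj:eq} the exponent is $\sum_a\lambda_{0a}|y_a|^2$. The variables $|y_a|^2$ are uniformly distributed on the simplex $\sum_a|y_a|^2=1$, so that
\begin{equation}
 \langle\CI\rangle=(n-1)!\sum_a\frac{\e^{\lambda_{0a}}}{\prod_{l\neq0,a}(\lambda_{0a}-\lambda_{0l})}\,.
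\end{equation}
It follows that
\begin{equation}
 \frac{\langle\CI\rangle}{\prod_a(c_0-c_a)}=(n-1)!\sum_aG_{0a},\qquad
 G_{ij}=\frac{\e^{\lambda_{ij}}}{(c_i-c_j)\prod_{l\neq i,j}(c_i-c_l)(c_j-c_l)\lambda_{ijl}}\,.
\end{equation}
The sum over exchanges is $(n-1)!\sum_{i\neq j}G_{ij}$, which vanishes because $G_{ij}=-G_{ji}$. This holds for generic $s_j$, and so for every Taylor coefficient in the $s_j$.

\subsection{The Chern-Simons terms}\label{sec:cs}

On the background \eqref{metric:eq}, with $d=2n$, we have $\vartheta=\dr\tau+\alpha_0/\xi^2$, where $\alpha_0=\sum_a\theta_a|z_a|^2\dr\phi_a$. Write $\alpha=\alpha_0/\xi^2$, and extend it smoothly over the ball. Since $\bF=0$ and $\Lambda$ is constant throughout $N$,
\begin{equation}
 \hat\bF=\Lambda\,\dr\alpha\,.
\end{equation}
Both $V_Q$ and $W_{\rm CS}$ therefore reduce to a polynomial in $\Lambda$ times the single integral
\begin{equation}\label{csint:eq}
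 \int_{B^{2n}}(\dr\alpha)^n=\int_{S^{2n-1}}\frac{\alpha_0\wedge(\dr\alpha_0)^{n-1}}{|\xi|^{2n}}
 =(2\pi)^n\prod_a\frac{\theta_a}{c_0-c_a}\,.
\end{equation}
To obtain the last expression we used the fact that $\alpha_0\wedge(\dr\alpha_0)^{n-1}$ is $2^{n-1}(n-1)!\prod_a\theta_a$ times the round volume form, together with \eqref{avg:eq} and $V_{2n}=2\pi^n/(n-1)!$.

By \eqref{V:eq}, $2\pi i\int V_Q$ is $(i/2\pi)^nQ(\Lambda)$ times \eqref{csint:eq}, up to a sign that is fixed by the choice of orientation. We normalise $q$ so that $W_{\rm CS}$ has the same form, with $q$ in place of $Q$. Recalling that $i\theta_a=b_a$, we find
\begin{equation}\label{anomterm:eq}
 2\pi i\!\int_NV_Q+W_{\rm CS}=(Q+q)\prod_a\frac{b_a}{c_0-c_a}=\frac{b_1\cdots b_n\,\CA}{\prod_a(c_0-c_a)}\,.
\end{equation}
No expansion has been made in this equation.

\subsection{Grand canonical partition function}\label{sec:gcpf}

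Combining \eqref{Wtrace:eq}, \eqref{avg:eq}, \eqref{fk:eq} and \eqref{anomterm:eq}, with $f_n=0$ in even dimensions, gives \eqref{final:eq}. Now divide by $b_0$ and sum over exchanges. The $f_k$ drop out by the first identity in \eqref{lagr:eq}. The anomalous term equals $\Pf\cdot\CA/\big(c_0\prod_a(c_0-c_a)\big)$, and by the second identity its sum is $(-1)^n\CA/\Pf$. This is the sum rule \eqref{sumrule:eq}.

We next show that the $f_k$ are otherwise unconstrained. By \S\S\ref{sec:conn}, $K$ and $X$ are local fields on \emph{any} stationary background. So $\CI=f\,m_{k+1}$ is an allowed term in the action for any function $f$ of $\nu$ and the invariants of $K$. Using $\langle|y_a|^2\rangle=2/d$ and $\langle y_*^2\rangle=1/d$ in \eqref{mj:eq},
\begin{equation}\label{triang:eq}
 \langle m_{k+1}\rangle=\frac2d\Big[\Big(\frac d2-k\Big)c_0^k+\sum_{s=1}^kc_0^{k-s}\sum_ic_i^s\Big].
\end{equation}
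The sums $\sum_ic_i^s$ are invariants of $K$, and the leading coefficient is nonzero for every $k<d/2$. Proceeding by induction in $k$, we can produce any set of $f_k$ in \eqref{final:eq}. Thus locality implies no other linear relation. (CPT and any internal symmetries of the theory impose their usual selection rules on the dependence on $\nu$, which we leave implicit.)

For even $d$, the part of $\ln\gpf$ that is odd under $\Omega_1\to-\Omega_1$ is
\begin{equation}
 \frac{b_1\cdots b_n}{\prod_a(b_0^2-b_a^2)}\Big[\CP_T(\nu,E_r)+b_0^2\,(\ldots)\Big],
\end{equation}
where the dots stand for a power series in the $b_i^2$. This describes the CP violating sector in $d=6,10,\ldots$, which is present even at $\nu=0$ when there is a gravitational anomaly.

\subsection{Validity of the expansion}\label{sec:valid}

Every term in \eqref{final:eq} has at most a simple pole at $\Omega_a^2=1$. A term with $s$ derivatives is therefore smaller than \eqref{bllm:eq} by $\CO(T^{-s})$, uniformly for $|\Omega_a|<1$. This extends the conclusion of \cite{Anand} to charged and anomalous fluids.

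The series need not converge, and we make no claim about terms that are exponentially small in $T$. The exchange $b_0\leftrightarrow b_a$ takes us out of the region where the trace converges. In general, then, \eqref{sumrule:eq} is a statement about the rational functions that appear at each order. Superfluid phases, and theories with gapless static modes such as a free scalar at $\nu=0$, are excluded by our assumption.

\section{Comparison with black holes}\label{sec:bh}

We set the AdS radius to one and denote Newton's constant by $G$.

\subsection{Uncharged black holes in odd dimensions}\label{sec:kerr}

The following check was performed in \cite{AdvantAll}; we repeat it in order to fix the sign in \eqref{Q:eq}. A Kerr-AdS$_{2n+1}$ black hole has horizon radius $r$ and rotation parameters $a_1,\ldots,a_n$. Put $x_0=1/r$, $x_a=a_a/r$ and $u_i=x_i^2$. The thermodynamics of \cite{GPP} can then be written as
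\begin{equation}
 b_i=\frac{2\pi x_i/(1+u_i)}{\sum_j(1+u_j)^{-1}-1}\,,\qquad
 \frac{\ln\gpf}{b_0}=\frac{V_d}{16\pi G}\,\frac{1-u_0}{1+u_0}\,\frac{\prod_j(1+u_j)}{\prod_a(u_0-u_a)}\,.
\end{equation}
Exchanging $x_0$ with $x_i$ exchanges $b_0$ with $b_i$. The sum over exchanges is thus proportional to the $n$th divided difference of $(1-u)/(1+u)$, which is $2(-1)^n/\prod_j(1+u_j)$. The left side of \eqref{sumrule:eq} therefore equals $(-1)^nV_d/8\pi G$. The holographic Weyl anomaly is $\an=V_d/16\pi G$ \cite{ISTY}. This confirms that $|\kappa|=2\an$, and selects the sign in \eqref{Q:eq}.

\subsection{Black holes in $AdS_5\times S^5$ with all R-charges equal}\label{sec:cclp}

For $\mathcal N=4$ Yang-Mills at large $N$ we have $\an=N^2/4=\pi/8G$. The four adjoint Weyl fermions have chemical potentials $\frac12(\pm\nu_1\pm\nu_2\pm\nu_3)$, with an even number of minus signs, and give $\CP=-\frac12N^2\nu_1\nu_2\nu_3$. There is no mixed gravitational anomaly, so $\CP_T=\CP$. Our prediction is
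\begin{equation}\label{n4:eq}
 \sum_{i=0}^2\frac1{b_i}\ln\gpf\Big|_{b_0\leftrightarrow b_i}=\frac{N^2}2\Big(1-\frac{\nu_1\nu_2\nu_3}{b_0b_1b_2}\Big).
\end{equation}

The black holes with $\nu_1=\nu_2=\nu_3=\nu$ were found in \cite{CCLP}. They have parameters $r,a_1,a_2$ and a charge parameter, which we call $e$. With $\Delta=(r^2+a_1^2)(r^2+a_2^2)+a_1a_2e$, their thermodynamics is \cite{CCLP,CLP}
\begin{equation}
\begin{gathered}
 2\pi T=\frac{r^4(1+2r^2+a_1^2+a_2^2)-(a_1a_2+e)^2}{r\Delta}\,,\qquad \zeta=\frac{er^2}{\Delta}\,,\\
 \Omega_1=\frac{a_1(r^2+a_2^2)(1+r^2)+a_2e}{\Delta}\,,\qquad \Omega_2=\Omega_1\big|_{a_1\leftrightarrow a_2}\,,\\
 T\ln\gpf=\frac{\pi}{4G(1-a_1^2)(1-a_2^2)}\Big[(r^2+a_1^2)(r^2+a_2^2)+\frac{e^2r^2}{\Delta}-m\Big],
\end{gathered}
\end{equation}
where $2mr^2=(r^2+a_1^2)(r^2+a_2^2)(1+r^2)+e^2+2a_1a_2e$.

Define $x_i$ and $u_i$ as before, and set
\begin{equation}
 y=\frac e{r^3}\,,\quad p=x_0x_1x_2\,,\quad \Pi=\prod_i(1+u_i)\,,\quad \mathcal M=2+\sum_iu_i-(p+y)^2.
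\end{equation}
The potentials become
\begin{equation}\label{cclpb:eq}
 b_i=\frac{2\pi}{\mathcal M}\,\frac{\Pi u_i+py(1+u_i)}{x_i(1+u_i)}\,,\qquad \nu=\frac{2\pi y}{\mathcal M}\,.
\end{equation}
Permuting the $x_i$ at fixed $y$ again permutes the $b_i$, and it leaves $\nu$ unchanged. The partition function is
\begin{equation}
\begin{gathered}
 \frac{\ln\gpf}{b_0}=\frac{N^2}{2}\,\frac{F(u_0)}{(u_0-u_1)(u_0-u_2)}\,,\\
 F(u)=\frac{\Pi}{1+u}+\frac{y^2u(1+u)}{\Pi u+py(1+u)}-\frac{\Pi+y^2+2py}{2}\,.
\end{gathered}
\end{equation}

The sum over exchanges is $N^2/2$ times the second divided difference of $F$. Now $F$ is a linear function plus two simple poles, and a pole at $u_*$ contributes its residue divided by $\prod_i(u_i-u_*)$. The pole at $-1$ gives $1$. The other pole is at $u_*=-py/(\Pi+py)$, with residue $-py^3\Pi/(\Pi+py)^3$. Using \eqref{cclpb:eq}, it gives
\begin{equation}
 -\frac{py^3\,\Pi}{\prod_i\big[\Pi u_i+py(1+u_i)\big]}=-\frac{(2\pi y/\mathcal M)^3}{b_0b_1b_2}=-\frac{\nu^3}{b_0b_1b_2}\,.
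\end{equation}
So \eqref{n4:eq} holds exactly, for all values of the radius, the charge and the two rotations.

\subsection{The first corrections in AdS$_5$}\label{sec:nlo}

In a general four dimensional theory, \eqref{repl:eq} gives
\begin{equation}\label{P4:eq}
 \CP_T=-\frac16k_{IJK}\nu_I\nu_J\nu_K+\frac1{24}k_I\nu_I\,(E_1-4\pi^2)\,,
\end{equation}
where $k_{IJK}=\Tr R_IR_JR_K$ and $k_I=\Tr R_I$ are the usual traces over left handed fermions. The first four orders of \eqref{final:eq} are then
\begin{multline}
 (1-\Omega_1^2)(1-\Omega_2^2)\ln\gpf=V_4T^3h+T^2\,\Omega_1\Omega_2\,\CP_T(\nu,0)+T\big[h_1+h_2(\Omega_1^2+\Omega_2^2)\big]\\
 +\Omega_1\Omega_2\Big[h_3+\frac{k_I\nu_I}{24}(\Omega_1^2+\Omega_2^2)\Big]+\CO(1/T)\,,
\end{multline}
where $h_1,h_2,h_3$ are functions of $\nu$.

In $AdS_5\times S^5$ the second term contributes $-\pi\zeta_1\zeta_2\zeta_3\Omega_1\Omega_2/4GT$. This is the known explanation \cite{Loga} of the deviation found in \cite{BLLM}. It vanishes when any one of the three charges does, and it reproduces the shifts in $L_a$ and $R$ listed there.\footnote{The shift in $\ln\gpf$ is printed in \cite{BLLM} with the opposite sign, which is not consistent with those shifts.}

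\subsection{Unequal rotations from equal rotations}\label{sec:equal}

Black holes in AdS$_5$ with $\Omega_1=\pm\Omega_2$ have enhanced symmetry, and can be found by solving ordinary differential equations. They determine the partition function at all angular velocities, up to corrections of relative order $T^{-6}$.

To see this, take two series of the form \eqref{final:eq}, with the same anomalies, that agree when $b_1=\pm b_2$. The difference of their numerators is $b_0(\delta f_0+c_0\,\delta f_1)$. It is symmetric in $b_1$ and $b_2$, so it is divisible by $(c_1-c_2)^2$. There is no invariant of degree one in the $b_i$. Up to degree five, therefore, $\delta f_0+c_0\,\delta f_1$ can only be a function of $\nu$ times
\begin{equation}
 (c_1-c_2)^2=E_1^2-4E_2+2E_1c_0-3c_0^2\,.
\end{equation}
This contains $c_0^2$, which is excluded by the uniqueness of the expansion \eqref{fk:eq}. The argument applies to any bulk theory, including those in which no solution with unequal rotations is known.

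\section{Supersymmetric black holes}\label{sec:susy}

\subsection{The index}\label{sec:index}

Consider a superconformal theory in $d=4$ or $d=6$. Choose a supercharge $\CQ$ with $H=\frac12$, $L_a=-\frac12$ and internal charges $r_\CQ$. Then $\{\CQ,\CQ^\dagger\}$ is proportional to $H-\sum_aL_a-\rho\cdot R$, where the constant vector $\rho$ obeys $\rho\cdot r_\CQ=(n+1)/2$. The operator in the trace \eqref{trace:eq} anticommutes with $\CQ$ on the locus
\begin{equation}\label{locus:eq}
 \nu\cdot r_\CQ=\pi i+\tfrac12(b_0+b_1+\cdots+b_n)\,.
\end{equation}
There $\gpf$ is the superconformal index \cite{KMMR}, and is invariant under
\begin{equation}\label{shift:eq}
 b_i\to b_i+t,\qquad\nu\to\nu+t\rho\,.
\end{equation}
The complex supersymmetric black holes of \cite{CCMM} lie on this locus. Their action has the same invariance, by the first law and the BPS relation between the charges.

At small $b_i$ the locus approaches a point $\nu_*$ with $\nu_*\cdot r_\CQ=\pi i$. In this section we suppose that the derivative expansion holds near $\nu_*$, with coefficients analytic in $\nu$. This is a dynamical condition. Its validity in four dimensional gauge theories is discussed in \cite{CK}, where degenerate vacua add a constant to $\ln\gpf$. For the black holes of \S\S\ref{sec:cclp} it can be seen directly: at infinite radius $\nu=2\pi y/(2-y^2)$, and $\nu_*=2\pi i/3$ corresponds to the regular point $y=i$. There is no conflict with the conclusion of \cite{BLLM}, which concerned real chemical potentials.

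Expand \eqref{final:eq} in homogeneous functions of $b_i$ and $\nu-\nu_*$. Each of them is rational, and is separately invariant under \eqref{shift:eq}. We may therefore take $t=-b_0$, which removes every $f_k$. With $\omega_a=b_0-b_a$, the result is
\begin{equation}\label{index:eq}
 \ln\gpf=\frac{\CP_T\big(\nu-b_0\rho,\;E_r(0,\omega_1^2,\ldots,\omega_n^2)\big)}{\omega_1\cdots\omega_n}\,,
\end{equation}
to all orders in the $\omega_a$. For a classical branch of black holes that is analytic at $\omega_a=0$, apart from the explicit poles, \eqref{index:eq} is then the exact action, whatever the higher derivative couplings of the bulk theory.

For example, turn on only the superconformal R-symmetry in $d=4$, for which $r_\CQ=1$ and $\rho=3/2$. Write $k_3=\Tr R^3$ and $k_1=\Tr R$, and use \eqref{P4:eq}. Then
\begin{equation}
 \ln\gpf=\frac{k_3(\omega_1+\omega_2-2\pi i)^3-k_1(\omega_1+\omega_2-2\pi i)(\omega_1^2+\omega_2^2-4\pi^2)}{48\,\omega_1\omega_2}\,,
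\end{equation}
in agreement with \cite{CK}.

The idea that Chern-Simons terms control the index at small $\omega_a$ goes back to \cite{DPK,CKKN}, and \eqref{index:eq} is the equivariant integral proposed in \cite{Nahmgoong,Ohmori}. What \eqref{final:eq} adds is a demonstration that all other local terms cancel at every order. No supersymmetric completion of the effective action is needed, and the argument is the same in four and six dimensions.

\subsection{The Weyl anomaly}\label{sec:arel}

The locus \eqref{locus:eq} is invariant under permutations of the $b_i$, so we can insert \eqref{index:eq} into the sum rule. For a point on the locus, define the polynomial
\begin{equation}\label{g:eq}
 g(t)=\CA(\nu-t\rho;\;b_0-t,\ldots,b_n-t)\,,
\end{equation}
which has degree at most $n+1$. Equation \eqref{index:eq} says that $\ln\gpf=(-1)^ng(b_0)/\prod_a(b_a-b_0)$, and the sum rule becomes
\begin{equation}
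 \sum_i\frac{g(b_i)}{b_i\prod_{j\neq i}(b_j-b_i)}=\frac{g(0)}{b_0\cdots b_n}\,.
\end{equation}
This states that the residues of $g(t)/\big(t\prod_j(b_j-t)\big)$ add up to zero, and so that the coefficient of $t^{n+1}$ in $g$ vanishes. That coefficient does not involve $q$, and we obtain
\begin{equation}\label{arel:eq}
 \an=-\tfrac12\,\CP\big|_{\nu=\rho,\;b_0=\cdots=b_n=1}\,.
\end{equation}

In $d=4$ we have $\rho=3/2$ and $E_1=3$, and \eqref{arel:eq} gives $\an=\frac3{32}(3k_3-k_1)$. This is the relation of \cite{AFGJ}.

In $d=6$ our chirality convention gives $\CP=-\frac1{24}(\alpha c_2^2+\beta c_2p_1+\gamma p_1^2+\delta p_2)$, in the notation of \cite{CDI}, where $c_2$ is the second Chern class of $SU(2)_R$. Here $r_\CQ=\frac12$ and $\rho=4$, so we must set $c_2=-\rho^2/4=-4$, $p_1=4$ and $p_2=6$. We find
\begin{equation}
 \an=\frac7{48}\Big[\frac{16}7(\alpha-\beta+\gamma)+\frac67\delta\Big].
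\end{equation}
Since $7/48$ is the value of $\an$ for a free $(2,0)$ tensor multiplet, this is the relation of \cite{CDI}. Both relations were originally found by quite different methods. They test the relative normalisation of the two terms in \eqref{A:eq}.

\subsection{The equation of state}\label{sec:eos}

We now return to $d=4$ with only the R-symmetry turned on, and use \eqref{index:eq} to constrain the $f_k$. Equating \eqref{index:eq} with \eqref{final:eq} gives, on the locus \eqref{locus:eq},
\begin{equation}
 b_0(f_0+b_0^2f_1)=g(b_0)(b_0+b_1)(b_0+b_2)-b_1b_2\,g(0)\,.
\end{equation}
Dividing by $b_0$ and setting $b_0=0$,
\begin{equation}
 f_0=(b_1+b_2)\,g(0)+b_1b_2\,g'(0)\,.
\end{equation}
Choose $b_{1,2}=(1\pm i)x$, so that $\nu=\pi i+x$. At this point $E_1=\Pf=0$ and $E_2=4x^4$. Hence $f_0=2\pi^2h(\pi i+x)+\CO(x^4)$. From \eqref{P4:eq} and \eqref{g:eq},
\begin{equation}
 g(0)=-\frac{k_3\nu^3+\pi^2k_1\nu}{6}\,,\qquad
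 g'(0)=\frac{3k_3\nu^2+\pi^2k_1}{4}-\frac{k_1\nu x}6-4\an x^2 .
\end{equation}
Putting $x=i\epsilon$, we arrive at
\begin{equation}\label{eos:eq}
 h(i\pi+i\epsilon)=-\frac\pi6(k_3-k_1)\,\epsilon+\frac{3k_3-k_1}{12}\,\epsilon^2+\frac{6k_3-k_1}{6\pi}\,\epsilon^3+\CO(\epsilon^4)\,.
\end{equation}
The left side is the pressure of a static fluid in flat space, at a chemical potential that breaks supersymmetry. The three coefficients are independent of all marginal couplings. We check them in two theories.

For strongly coupled $\mathcal N=4$ Yang-Mills, the equation of state at equal charges is $h=2\pi^2N^2(1+y^2)/(2-y^2)^4$ \cite{BLLM}. Put $y=is$, so that each $\nu_I$ equals $i\theta$ with $\theta=2\pi s/(2+s^2)$. Then
\begin{equation}
 \frac{\dr h}{\dr\theta}=-\frac{6\pi N^2s}{(2+s^2)^3}\,,\qquad
 \frac{\dr^2h}{\dr\theta^2}=-\frac{3N^2(2-5s^2)}{(2+s^2)^2(2-s^2)}\,.
\end{equation}
At $s=1$, $h$ vanishes and its first three derivatives are $N^2(-2\pi/9,\;1,\;18/\pi)$. Equation \eqref{eos:eq} gives the same values, using $k_3=8N^2/9$, $k_1=0$ and $\epsilon=\frac32(\theta-\frac{2\pi}3)$.

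For a free chiral multiplet, $h(i\theta)=B(2\theta/3)-B(\pi-\theta/3)$, where
\begin{equation}
 B(\theta)=\frac{\pi^2}{45}-\frac{\theta^2}6+\frac{\theta^3}{6\pi}-\frac{\theta^4}{24\pi^2}\qquad(0\le\theta\le2\pi)
\end{equation}
is the pressure of a complex scalar with holonomy $\theta$, in units of $T^4$. Expanding about $\theta=\pi$ gives $-4\pi\epsilon/81+\epsilon^2/54+\epsilon^3/54\pi+\CO(\epsilon^4)$. This is \eqref{eos:eq} with $k_3=-1/27$ and $k_1=-1/3$.

\section{Discussion}\label{sec:disc}

Equation \eqref{final:eq} describes everything that locality and anomalies imply, order by order, for the partition function of a charged rotating conformal fluid. The bulk Lagrangian enters only through the functions $f_k$ and the polynomial $\CA$. In particular, \eqref{n4:eq} should hold for the general three-charge black hole in $AdS_5\times S^5$, and at every order in $\alpha'$. Similarly, \eqref{eos:eq} predicts that the stringy corrections to the pressure of the charged black brane vanish to fourth order at $\nu_*$.

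For the solutions of \S\ref{sec:bh} the sum rule is exact, because permutations of the $b_i$ act on a single analytic family of black holes. We do not know for which bulk theories this is true. A derivation of \eqref{sumrule:eq} directly from the gravitational action would help to settle the question.

In odd $d$ the functions $f_k$ are not multiplied by $b_0$, and \eqref{triang:eq} shows that none of them is missing. Our method therefore gives neither a sum rule nor a formula for the index in AdS$_4$ and AdS$_6$. Finally, we have considered only the partition function. The argument of \S\S\ref{sec:scalars} applies to tensors as well as scalars, and it should be possible to use it to classify the corrections to the local stress tensor and currents.

\appendix

\section{Free fermions on spheres}\label{app:free}

A free Weyl fermion in $d=2n$, antiperiodic on the thermal circle, has no static zero modes. It therefore provides a test of \eqref{sumrule:eq} in every even dimension, including the gravitational anomalies.

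The two spinor representations of $SO(2n)$ have characters
\begin{equation}
 s_\pm=\tfrac12\Big(\prod_a2\cosh\tfrac{b_a}2\pm\prod_a2\sinh\tfrac{b_a}2\Big).
\end{equation}
A free field with spin $s_\pm$ has dimension $n-\frac12$, and its equation of motion has spin $s_\mp$. Its letter partition function is
\begin{equation}
 \chi_\pm=\frac{\e^{b_0/2}s_\pm-\e^{-b_0/2}s_\mp}{\prod_a(2\cosh b_0-2\cosh b_a)}\,.
\end{equation}
Let $C=\prod_i2\cosh(b_i/2)$ and $S=\prod_i2\sinh(b_i/2)$, where the products now include $i=0$. Then $\chi_\pm$ is the residue at $v=b_0$ of the even function
\begin{equation}
 \varphi_\pm(v)=\frac{2C\sinh^2(v/2)\pm2S\cosh^2(v/2)}{\prod_i(2\cosh v-2\cosh b_i)}\,.
\end{equation}
Integrate $\varphi_\pm(v)/v$ around a small fixed circle that encloses $0$ and all the $\pm b_i$. Since $\varphi_\pm(0)=\pm2(-1)^{n+1}/S$, we obtain
\begin{equation}\label{chisum:eq}
 \sum_i\frac{\chi_\pm|_{b_0\leftrightarrow b_i}}{b_i}=\pm\frac{(-1)^n}{S}+\frac12\oint\frac{\dr v}{2\pi iv}\,\varphi_\pm(v)\,.
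\end{equation}
The last term is analytic at $b=0$. Its value there is
\begin{equation}
 \varrho_n=2^{n-1}\,[v^0]\,\big(2\sinh\tfrac v2\big)^{-2n},
\end{equation}
where $[v^k]$ denotes the coefficient of $v^k$.

Take a field of unit charge and spin $s_+$. Its conjugate has spin $s_+$ for odd $n$ and $s_-$ for even $n$. The full letter partition function $z=\e^\nu\chi_++\e^{-\nu}\chi_{(-1)^{n+1}}$ is odd under $(b,\nu)\to(-b,-\nu)$. Write $z(t)=z(tb,t\nu)$, so that $\ln\gpf=\sum_{k\ge1}(-1)^{k+1}z(k)/k$.

In the asymptotic expansion of this sum, the term $t^s$ in $z(t)$ is multiplied by $\eta(1-s)$, where $\eta$ is the alternating zeta function. This vanishes for $s=3,5,\ldots$, and $\sum_{j\geq0}2\eta(2j)t^{2j}=\pi t/\sin\pi t$. To all orders, therefore,
\begin{equation}
 \ln\gpf=\frac12\,[t^1]\;z(t)\,\frac{\pi t}{\sin\pi t}\,.
\end{equation}
Inserting \eqref{chisum:eq}, and writing $\hat A(b)=\Pf/S$,
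\begin{equation}
 \sum_i\frac1{b_i}\ln\gpf\Big|_{b_0\leftrightarrow b_i}=\frac{(-1)^n}{\Pf}\,[t^{n+1}]\Big(\e^{t\nu}\hat A(tb)\,\frac{\pi t}{\sin\pi t}\Big)+\varrho_n\,.
\end{equation}

This has exactly the form \eqref{sumrule:eq}. The part of top degree is the anomaly polynomial $\e^\nu\hat A$. The factor $\pi t/\sin\pi t$ is what $\hat A$ acquires from an extra variable equal to $2\pi i$, and so reproduces the replacement rule \eqref{repl:eq}. The constant gives $\an=(-1)^n\varrho_n/2$. This is $11/720$ in $d=4$ and $191/30240$ in $d=6$, which are the known Weyl anomalies of a Weyl fermion \cite{GK}.

The calculation also fixes our chirality convention: a fermion of spin $s_\pm$ contributes $\pm\e^\nu\hat A$ to $\CP$. The supercharge of \S\ref{sec:susy} has spin $s_+$ in $d=4$ and $s_-$ in $d=6$. Left handed fermions in $d=4$ and hypermultiplet fermions in $d=6$ therefore have spin $s_-$, which accounts for the overall signs of $\CP$ in \S\ref{sec:bh} and \S\ref{sec:susy}.

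\begin{thebibliography}{99}
\small
\bibitem{BLLM} S.~Bhattacharyya, S.~Lahiri, R.~Loganayagam and S.~Minwalla, ``Large rotating AdS black holes from fluid mechanics,'' arXiv:0708.1770.
\bibitem{JLY2} K.~Jensen, R.~Loganayagam and A.~Yarom, ``Chern-Simons terms from thermal circles and anomalies,'' arXiv:1311.2935.
\bibitem{Banerjee} N.~Banerjee, J.~Bhattacharya, S.~Bhattacharyya, S.~Jain, S.~Minwalla and T.~Sharma, ``Constraints on fluid dynamics from equilibrium partition functions,'' arXiv:1203.3544.
\bibitem{Jensen} K.~Jensen, M.~Kaminski, P.~Kovtun, R.~Meyer, A.~Ritz and A.~Yarom, ``Towards hydrodynamics without an entropy current,'' arXiv:1203.3556.
\bibitem{Erdmenger} J.~Erdmenger, M.~Haack, M.~Kaminski and A.~Yarom, ``Fluid dynamics of R-charged black holes,'' arXiv:0809.2488.
\bibitem{Banerjee08} N.~Banerjee, J.~Bhattacharya, S.~Bhattacharyya, S.~Dutta, R.~Loganayagam and P.~Sur\'owka, ``Hydrodynamics from charged black branes,'' arXiv:0809.2596.
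\bibitem{SonSurowka} D.~T.~Son and P.~Sur\'owka, ``Hydrodynamics with triangle anomalies,'' arXiv:0906.5044.
\bibitem{Loga} R.~Loganayagam, ``Anomalies and the helicity of the thermal state,'' arXiv:1211.3850.
\bibitem{JLY1} K.~Jensen, R.~Loganayagam and A.~Yarom, ``Anomaly inflow and thermal equilibrium,'' arXiv:1310.7024.
\bibitem{BLOS} N.~Benjamin, J.~Lee, H.~Ooguri and D.~Simmons-Duffin, ``Universal asymptotics for high energy CFT data,'' arXiv:2306.08031.
\bibitem{Anand} H.~Anand, N.~Benjamin, V.~Kumar, S.~Minwalla, J.~Mukherjee, S.~Pal and A.~Rahaman, ``Semi-universality of CFT$_d$ entropy at large spin,'' arXiv:2512.00158.
\bibitem{AdvantA} A.~Advant, H.~Anand, N.~Benjamin, V.~Kumar, S.~Minwalla, J.~Mukherjee, S.~Pal, A.~Rahaman and P.~Ray, ``From $Z$ to $a$: High-temperature relations, subleading semi-universality, and conformal anomalies,'' arXiv:2609.03013.
\bibitem{AdvantAll} A.~Advant, H.~Anand, N.~Benjamin, A.~Gadde, V.~Kumar, S.~Minwalla, J.~Mukherjee, S.~Pal, A.~Rahaman and P.~Ray, ``From $Z$ to all: cyclic sum rules for thermal CFT partition functions,'' arXiv:2611.05281.
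\bibitem{Nahmgoong} J.~Nahmgoong, ``6d superconformal Cardy formulas,'' arXiv:1907.12582.
\bibitem{Ohmori} K.~Ohmori and L.~Tizzano, ``Anomaly matching across dimensions and supersymmetric Cardy formulae,'' arXiv:2112.13445.
\bibitem{CK} D.~Cassani and Z.~Komargodski, ``EFT and the SUSY index on the 2nd sheet,'' arXiv:2104.01464.
\bibitem{BEG} T.~N.~Bailey, M.~G.~Eastwood and A.~R.~Gover, ``Thomas's structure bundle for conformal, projective and related structures,'' Rocky Mountain J.\ Math.\ \textbf{24} (1994) 1191.
\bibitem{BST} M.~Ba\~nados, A.~Schwimmer and S.~Theisen, ``Chern-Simons gravity and holographic anomalies,'' hep-th/0404245.
\bibitem{Aminov} G.~Aminov, C.~Cs\'aki, O.~Telem and S.~Yankielowicz, ``Non-Abelian and type-A conformal anomalies from Euler descent,'' arXiv:2601.18892.
\bibitem{BZ} W.~A.~Bardeen and B.~Zumino, ``Consistent and covariant anomalies in gauge and gravitational theories,'' Nucl.\ Phys.\ B \textbf{244} (1984) 421.
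\bibitem{DS} S.~Deser and A.~Schwimmer, ``Geometric classification of conformal anomalies in arbitrary dimensions,'' hep-th/9302047.
\bibitem{Boulanger} N.~Boulanger, ``Algebraic classification of Weyl anomalies in arbitrary dimensions,'' arXiv:0706.0340.
\bibitem{Weyl} H.~Weyl, \emph{The Classical Groups}, Princeton University Press (1939).
\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, ``The first law of thermodynamics for Kerr-anti-de Sitter black holes,'' hep-th/0408217.
\bibitem{ISTY} C.~Imbimbo, A.~Schwimmer, S.~Theisen and S.~Yankielowicz, ``Diffeomorphisms and holographic anomalies,'' hep-th/9910267.
\bibitem{CCLP} Z.-W.~Chong, M.~Cveti\v c, H.~L\"u and C.~N.~Pope, ``General non-extremal rotating black holes in minimal five-dimensional gauged supergravity,'' hep-th/0506029.
\bibitem{CLP} W.~Chen, H.~L\"u and C.~N.~Pope, ``Mass of rotating black holes in gauged supergravities,'' hep-th/0510081.
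\bibitem{KMMR} J.~Kinney, J.~Maldacena, S.~Minwalla and S.~Raju, ``An index for 4 dimensional super conformal theories,'' hep-th/0510251.
\bibitem{CCMM} A.~Cabo-Bizet, D.~Cassani, D.~Martelli and S.~Murthy, ``Microscopic origin of the Bekenstein-Hawking entropy of supersymmetric AdS$_5$ black holes,'' arXiv:1810.11442.
\bibitem{DPK} L.~Di Pietro and Z.~Komargodski, ``Cardy formulae for SUSY theories in $d=4$ and $d=6$,'' arXiv:1407.6061.
\bibitem{CKKN} S.~Choi, J.~Kim, S.~Kim and J.~Nahmgoong, ``Large AdS black holes from QFT,'' arXiv:1810.12067.
\bibitem{AFGJ} D.~Anselmi, D.~Z.~Freedman, M.~T.~Grisaru and A.~A.~Johansen, ``Nonperturbative formulas for central functions of supersymmetric gauge theories,'' hep-th/9708042.
\bibitem{CDI} C.~C\'ordova, T.~T.~Dumitrescu and K.~Intriligator, ``Anomalies, renormalization group flows, and the $a$-theorem in six-dimensional $(1,0)$ theories,'' arXiv:1506.03807.
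\bibitem{GK} S.~Giombi and I.~R.~Klebanov, ``Interpolating between $a$ and $F$,'' arXiv:1409.1937.
\end{thebibliography}

\end{document}
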